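\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hyp}{\mathbb{H}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{Lack of Sphere Packing of Graphs via Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof of the theorem of Benjamini and Schramm
that a $d$-nonparabolic graph of bounded degree, whose $d$-harmonic
functions of finite energy are all constant, has no quasi-sphere packing in
$\R^d$. Extremal length and boundary theory are replaced by a finite cover
with sets of finite capacity. The original proof implicitly uses a
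regularity property of the quasi-spheres. We need only a weak form of it,
and we show that without it the statement is false for $d\ge3$.
\end{abstract}

\section{Introduction}

This note concerns graphs that cannot be packed in $\R^d$, where $d\ge 2$.
A {\it packing\/} is a family $P=(P_v:v\in V)$ of closures of bounded
domains, with pairwise disjoint interiors. Its {\it contacts graph\/} joins
$u$ to $v$ when $P_u$ and $P_v$ touch, and we call $P$ a packing of that
graph. In a {\it sphere packing\/} the $P_v$ are round balls. In a
{\it quasi-sphere packing\/} the ratio of outer to inner radius is bounded.
Equivalently, there is a constant $K$ such that each $P_v$ contains an open
ball $B(z_v,\rho_v)$ with
$$
\diam P_v\le K\rho_v .
$$

By Koebe's theorem~\cite{ko}, every finite planar graph has a disk packing.
In higher dimensions, Benjamini and Schramm~\cite{bs} found an obstruction
to packing in non-linear potential theory. Our aim is a simple proof of
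their result.

One point in the definition needs care. Inequality (1) of~\cite{bs} rests on
a lower bound for the volume that a domain occupies near a ball which it
enters. Such a bound holds for round balls. It does not follow from
$\diam P_v\le K\rho_v$, which allows long thin tentacles. With tentacles,
{\it every\/} connected locally finite graph can be packed in $\R^d$ for
$d\ge3$ (Proposition~\ref{tentacles}). So the theorem of~\cite{bs}, read
literally, is false in these dimensions, and some regularity has to be
assumed. We assume less than the volume bound. Put
$$
N(x,r)=\#\{v:\ P_v\cap B(x,2r)\ne\emptyset,\ \diam P_v>r\}.
$$
Call a quasi-sphere packing {\it tame\/} if
$$
\liminf_{r\to0}N(x,r)<\infty\ \text{ for each }x\in\R^d,
\qquad\text{and}\qquad \liminf_{r\to\infty}N(0,r)<\infty .
$$
No uniformity in $x$ is required. Sphere packings are always tame, as are
quasi-sphere packings by convex or uniformly fat domains (Remark 1).
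The results of~\cite{bs} then read as follows.

\begin{thm}\label{examples}
Let $T$ be the $3$-regular tree. None of $\Z^{d+1}$, $T\times\Z$, and the
Cayley graphs of co-compact lattices in $\Hyp^{d+1}$ has a tame quasi-sphere
packing in $\R^d$.
\end{thm}

\noindent
These are special cases of the main theorem.

\begin{thm}\label{main}
Let $G$ be a connected, $d$-nonparabolic graph of bounded degree, on which
every $d$-harmonic function of finite $d$-energy is constant. Then $G$ has no
tame quasi-sphere packing in $\R^d$.
\end{thm}

Here is the argument. Nonparabolicity gives the vertex set infinite capacity.
The absence of harmonic functions means that an annulus cannot have large
capacity on both of its sides. Hence every point of $\R^d\cup\{\infty\}$ has a
neighborhood of finite capacity, and finitely many of these neighborhoods
cover the space, a contradiction. Section 2 fixes the terminology.
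Sections 3 and 4 give the proof, which relies on no outside results, followed
by the deduction of Theorem~\ref{examples} and the example with tentacles.
\medskip

\noindent
{\bf Remarks:}
\medskip

\noindent
1) Suppose the domains are uniformly {\it fat\/} (cf.~\cite{sch}): for some
$\tau>0$, the interior of $P_v$ fills at least a fraction $\tau$ of $B(y,r)$
whenever $y\in P_v$ and $r<\diam P_v$. Each domain counted by $N(x,r)$ then
fills a fraction $\tau/3^d$ of $B(x,3r)$, so $N\le3^d/\tau$ and the packing is
tame. Convex quasi-spheres are fat with $\tau=K^{-d}$, as one sees by
shrinking the inner ball towards $y$ by the factor $r/\diam P_v$.
Boundedness of $N$ is, up to constants, the quasi-multiplicity condition in
Lee's definition of a quasi-packing~\cite{lee}.
\medskip

\noindent
2) The proof in~\cite{bs} completes the graph in a metric given by the
packing. For each boundary point it builds a finite energy function with a
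pole there, and it concludes with two theorems of Yamasaki on extremal
length~\cite{ya1,ya2}. Pansu~\cite{pa16} extends the method to large scale
conformal maps, again using limits at infinity and functions with a pole.
For $d=2$, Lenz, Puchert and Schmidt~\cite{lps} replace null families of paths
by polar subsets of a metric boundary. The proof below needs no paths,
boundaries or poles.
\medskip

\noindent
3) The ingredients have precedents. The cutoff functions of
Lemma~\ref{cutoff} are those of~\cite{bs}, where sums of functions with
disjointly supported gradients also appear. Lemma~\ref{infinite} is standard.
Lemma~\ref{twosets} is a quantitative, non-linear relative of Carmesin's
criterion~\cite{ca} for the existence of harmonic functions of finite energy.
See also Hutchcroft~\cite[\S2.1]{hu}, who uses the same capacity for $p=2$,
and~\cite{bbs} for related criteria in metric measure spaces. What we add is
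the covering argument that joins these facts.
\medskip

\noindent
4) The proof uses only that adjacent vertices have intersecting domains, so
additional contacts do no harm. In particular, for $d=2$ tameness can be
dropped whenever $G$ is planar, as it is for domains with smooth boundaries.
Indeed, a planar graph of bounded degree is a subgraph of the contacts graph
of a disk packing (see~\cite{bs96}), and we may use that packing instead.

\section{Notations and Terminology}

Throughout, $G=(V,E)$ is connected and locally finite, and $1<p<\infty$.
\medskip

\noindent
{\bf Definition.} The {\it $p$-energy\/} of $f:V\to\R$ is
$$
D_p(f)=\sum_{\{u,v\}\in E}|f(u)-f(v)|^p .
$$
The function $f$ is {\it $p$-harmonic at $v$\/} if
$\sum_{u\sim v}|f(u)-f(v)|^{p-2}(f(u)-f(v))=0$, and {\it $p$-harmonic\/} if
this holds at all vertices. The graph is {\it $p$-parabolic\/} if, for some
vertex $o$, there are finitely supported functions $g$ with $g(o)=1$ and
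$D_p(g)$ arbitrarily small. If not, it is {\it $p$-nonparabolic}.
\medskip

Note that $D_p^{1/p}$ is a seminorm, and that truncating a function does not
increase its energy.
\medskip

\noindent
{\bf Definition.} The {\it $p$-capacity\/} of a finite set $F\subset V$ is
$$
\capa F=\inf\{D_p(g):\ g\text{ is finitely supported and }g\ge1\text{ on }F\}.
$$
For any $A\subset V$, let $\capa A$ be the supremum of $\capa F$ over finite
$F\subset A$.
\medskip

Capacity is monotone, and finite on finite sets. It is subadditive, because
$D_p(\max(g,g'))\le D_p(g)+D_p(g')$. If $A_n$ increases to $A$, then
$\capa A_n\to\capa A$, because each finite subset of $A$ lies in some $A_n$.

\section{Sets of finite $p$-capacity}

Each of the two potential-theoretic hypotheses of Theorem~\ref{main} gives a
statement about capacity.

\begin{lem}\label{infinite}
If $G$ is $p$-nonparabolic, then $\capa V=\infty$.
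\end{lem}

\noindent
{\bf Proof:} Suppose $\capa V<C<\infty$. By truncation, for every finite set
there is a finitely supported function of energy less than $C$ that equals
$1$ on it. Choose such functions $g_1,g_2,\dots$ so that $g_1(o)=1$, and
$g_{j+1}=1$ on the support of $g_j$ and on its neighbors. If $g_i$ takes
different values at the ends of an edge, then every later $g_j$ equals $1$ at
both ends. So at most one $g_j$ varies along any given edge. The average
$g=(g_1+\dots+g_n)/n$ therefore has $g(o)=1$ and $D_p(g)\le Cn^{1-p}$. This
tends to $0$, so $G$ is $p$-parabolic. \qed

\begin{lem}\label{twosets}
Suppose that every bounded $p$-harmonic function of finite $p$-energy on $G$
is constant. If $f:V\to[0,1]$ has finite $p$-energy, then
$$
\min\big(\capa\{f=0\},\ \capa\{f=1\}\big)\le 6^pD_p(f).
$$
\end{lem}

\noindent
{\bf Proof:} Take finite sets $V_n$ increasing to $V$. Let $h_n$ minimize
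$D_p$ among the functions $V\to[0,1]$ that agree with $f$ outside $V_n$. This
is a minimization over a finite-dimensional cube, and $D_p(h_n)\le D_p(f)$. By
truncation, $h_n$ remains a minimizer when all real values are allowed.
Differentiating with respect to $h_n(v)$ shows that $h_n$ is $p$-harmonic at
each $v\in V_n$.

Pass to a subsequence that converges pointwise. The limit is bounded and
$p$-harmonic, and has finite energy by Fatou's lemma. Hence it is a constant
$c$. Replacing $f$ and $h_n$ by $1-f$ and $1-h_n$ if necessary, assume
$c\le1/2$. The functions $g_n=3(f-h_n)$ are finitely supported and satisfy
$D_p(g_n)\le6^pD_p(f)$. At each vertex of $\{f=1\}$ they converge to
$3(1-c)>1$. So every finite subset of $\{f=1\}$ has capacity at most
$6^pD_p(f)$. \qed

\section{Sphere packing in $\R^d$ and a finite cover}

From now on $p=d$. Given a quasi-sphere packing of $G$, the vertices inside
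and outside an annulus are
$$
I(x,r)=\{v:|z_v-x|\le r\},\qquad O(x,r)=\{v:|z_v-x|\ge2r\}.
$$

\begin{lem}\label{cutoff}
Suppose the degrees of $G$ are at most $M$. For all $x\in\R^d$ and $r>0$ there
is an $f:V\to[0,1]$, equal to $1$ on $I(x,r)$ and to $0$ on $O(x,r)$, with
$$
D_d(f)\le2^{d-1}M\big((3K)^d+N(x,r)\big).
$$
\end{lem}

\noindent
{\bf Proof:} Let $\phi(y)$ be $2-|y-x|/r$ truncated to $[0,1]$, and set
$f(v)=\phi(z_v)$. Let $\omega_v$ be the oscillation of $\phi$ on $P_v$.
Adjacent domains share a point, so $|f(u)-f(v)|\le\omega_u+\omega_v$ for
$u\sim v$. Thus
$$
D_d(f)\le2^{d-1}M\sum_v\omega_v^d .
$$
Only domains that meet $B(x,2r)$ contribute to the sum. Those of diameter
greater than $r$ contribute at most $N(x,r)$ in total. The others lie in
$B(x,3r)$ and have $\omega_v\le K\rho_v/r$. Their inner balls are disjoint, so
comparing volumes gives $\sum\rho_v^d\le(3r)^d$, and they contribute at most
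$(3K)^d$. \qed
\medskip

\noindent
{\bf Proof of Theorem~\ref{main}:} Suppose $G$ has a tame quasi-sphere packing.
By Lemmas~\ref{twosets} and~\ref{cutoff}, there is a constant $C$ such that,
for all $x$ and $r$,
\begin{equation}\label{annulus}
\min\big(\capa I(x,r),\ \capa O(x,r)\big)\le C\big(1+N(x,r)\big).
\end{equation}
By Lemma~\ref{infinite}, $V$ has infinite capacity. By subadditivity, this
remains true after one vertex is removed.

Fix $x$ and let $r\downarrow0$. The centers $z_v$ are distinct, so $O(x,r)$
increases to $V$ minus at most one vertex, and $\capa O(x,r)\to\infty$. By
tameness, the right side of~(\ref{annulus}) stays bounded along some sequence
of radii. Hence $\capa I(x,r_x)<\infty$ for some $r_x>0$. Likewise
$\capa I(0,r)\to\infty$ as $r\to\infty$, and so $\capa O(0,R)<\infty$ for some
$R$.

Finitely many of the balls $B(x,r_x)$ cover the compact set
$\{y:|y|\le2R\}$. So $V$ is the union of $O(0,R)$ and finitely many sets
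$I(x,r_x)$. This gives $\capa V<\infty$, a contradiction. \qed
\medskip

\noindent
{\bf Proof of Theorem~\ref{examples}:} We check the hypotheses of
Theorem~\ref{main}. This step is not new: it follows the last part
of~\cite[\S4]{bs}, which is due to Pansu.

The lattice $\Z^n$ is $p$-parabolic exactly when $p\ge n$~\cite{ma}, so
$\Z^{d+1}$ is $d$-nonparabolic. The other graphs are nonamenable, so
$\sum_v|g(v)|\le c\sum_{\{u,v\}\in E}|g(u)-g(v)|$ for finitely supported $g$.
Applying this to $|g|^d$ and using H\"older's inequality gives
$\sum_v|g(v)|^d\le c'D_d(g)$. They too are $d$-nonparabolic.

Orient the edges, write $\nabla h$ for the differences of $h$ along them, and
put $J(t)=|t|^{d-2}t$. If $h$ is $d$-harmonic with finite energy, summation by
parts gives $\sum_eJ(\nabla h(e))\nabla g(e)=0$ for finitely supported $g$.
Since the degrees are bounded, this extends by H\"older's inequality to all
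$g\in\ell^d(V)$. Let $h'$ be a second such function with $h-h'\in\ell^d(V)$.
Taking $g=h-h'$ yields
$$
\sum_e\big(J(\nabla h(e))-J(\nabla h'(e))\big)\big(\nabla h(e)-\nabla h'(e)\big)=0,
$$
and so $\nabla h=\nabla h'$, because $J$ is strictly increasing.

On $\Z^d\times\Z$ and $T\times\Z$, let $h'$ be the unit translate of $h$ in the
last factor. Then $\nabla h$ is translation invariant and lies in $\ell^d$, so
it vanishes. For a co-compact lattice in $\Hyp^{d+1}$, every function of finite
$d$-energy is the sum of a constant and a function in $\ell^d(V)$. This is
Pansu's theorem that the degree one $L^d$-cohomology of $\Hyp^{d+1}$ vanishes,
together with its invariance under rough isometries~\cite{pa89,bp}. So here we
may take $h'$ constant. \qed
\medskip

Finally, we show that tameness cannot be omitted from either theorem.

\begin{prop}\label{tentacles}
For $d\ge3$, every connected locally finite graph is the contacts graph of a
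quasi-sphere packing in $\R^d$ with $K=4$.
\end{prop}

\noindent
{\bf Proof:} Number the vertices $1,2,\dots$, and let $z_n=(4^n,0,\dots,0)$.
The closed balls $B_n$ with center $z_n$ and radius $4^n/2$ are disjoint. Since
$d\ge3$, we can give each edge $e=\{m,n\}$, $m<n$, its own half-plane bounded
by the first axis. In it, draw the semicircle from $z_m$ to $z_n$. Let $A_e$ be
the part of this semicircle outside the interior of $B_m$, and say that $A_e$
{\it belongs to\/} $n$.

Arcs belonging to different vertices are disjoint, since $A_e$ meets the axis
only at $z_n$. The distance from a point of the axis is monotone along each
semicircle. Therefore $A_e$ misses $B_k$ for $k\ne m,n$, lies within distance
$4^n-4^m$ of $z_n$, and stays at distance at least $4^m$ from the origin. By
the last fact and local finiteness, a bounded set meets only finitely many
arcs and balls.

We can thus choose $\varepsilon_e\in(0,1)$ smaller than a third of the
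distance from $A_e$ to the union of the balls $B_k$, $k\ne m,n$, and the arcs
not belonging to $n$. Let the tube $T_e$ be the union of the closed
$\varepsilon_e$-balls centered at those points of $A_e$ whose distance from
$B_m$ is at least $\varepsilon_e$. This tube contains $z_n$ and is tangent to
$B_m$ at one point. It misses the balls $B_k$, $k\ne m,n$, and the tubes
belonging to other vertices.

Let $P_n$ be the union of $B_n$ and the tubes belonging to $n$. Then
$B_n\subset P_n\subset B(z_n,4^n)$. Two of these sets meet in one point if the
vertices are adjacent, and are disjoint otherwise. \qed

\section{Further problems}

\noindent
{\bf Remark:} The proof of Theorem~\ref{main} uses $\R^d$ only through the
volume of balls and the compactness of closed balls. It applies unchanged,
apart from constants and with $p=Q$, in any unbounded Ahlfors $Q$-regular
metric space with $Q>1$ whose closed balls are compact.
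\medskip

Lemma~\ref{twosets} passes to a limit, so the proof does not exhibit a finite
obstruction. The following is a variant of Problem 3 of~\cite{bs}.

\begin{prob}
Can an effective form of Lemma~\ref{twosets} be used to find a small finite
subgraph of $T\times\Z$, or of a co-compact lattice in $\Hyp^{d+1}$, that has
no sphere packing in $\R^d$?
\end{prob}

\begin{thebibliography}{99}

\bibitem{bs96} Benjamini, I. and Schramm, O. Harmonic functions on planar and
almost planar graphs and manifolds, via circle packings.
{\it Invent. Math.} {\bf 126} (1996), 565--587.

\bibitem{bs} Benjamini, I. and Schramm, O. Lack of sphere packing of graphs via
non-linear potential theory. arXiv:0910.3071.

\bibitem{bbs} Bj\"orn, A., Bj\"orn, J. and Shanmugalingam, N. Classification of
metric measure spaces and their ends using $p$-harmonic functions.
arXiv:2106.13745.

\bibitem{bp} Bourdon, M. and Pajot, H. Cohomologie $\ell_p$ et espaces de Besov.
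{\it J. Reine Angew. Math.} {\bf 558} (2003), 85--108.

\bibitem{ca} Carmesin, J. A characterization of the locally finite networks
admitting non-constant harmonic functions of finite energy. arXiv:1105.2049.

\bibitem{hu} Hutchcroft, T. Harmonic Dirichlet functions on planar graphs.
arXiv:1707.07751.

\bibitem{ko} Koebe, P. Kontaktprobleme der konformen Abbildung.
{\it Ber. S\"achs. Akad. Wiss. Leipzig, Math.-Phys. Kl.} {\bf 88} (1936),
141--164.

\bibitem{lee} Lee, J. R. Discrete uniformizing metrics on distributional limits
of sphere packings. arXiv:1701.07227.

\bibitem{lps} Lenz, D., Puchert, S. and Schmidt, M. Recurrent and (strongly)
resolvable graphs. arXiv:2301.01994.

\bibitem{ma} Maeda, F.-Y. A remark on the parabolic index of infinite networks.
{\it Hiroshima Math. J.} {\bf 7} (1977), 147--152.

\bibitem{pa89} Pansu, P. Cohomologie $L^p$ des vari\'et\'es \`a courbure
n\'egative, cas du degr\'e $1$. {\it Rend. Sem. Mat. Univ. Politec. Torino
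1989}, Special Issue (1990), 95--120.

\bibitem{pa16} Pansu, P. Large scale conformal maps. arXiv:1604.01195.

\bibitem{sch} Schramm, O. Transboundary extremal length.
{\it J. Anal. Math.} {\bf 66} (1995), 307--329.

\bibitem{ya1} Yamasaki, M. Parabolic and hyperbolic infinite networks.
{\it Hiroshima Math. J.} {\bf 7} (1977), 135--146.

\bibitem{ya2} Yamasaki, M. Ideal boundary limit of discrete Dirichlet functions.
{\it Hiroshima Math. J.} {\bf 16} (1986), 353--360.

\end{thebibliography}
\end{document}
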